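\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\capMMTC}{\mathrm{CapMMTC}}
\newcommand{\caprMMTC}{\mathrm{CapRMMTC}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}

\title{A $(17+\eps)$-Approximation for\\ Capacitated Min-Max Tree Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Capacitated Min-Max Tree Cover problem, the vertices of a graph with non-negative edge lengths must be covered by $k$ trees, none of which may be assigned more than $\lambda$ vertices, and the longest tree should be as short as possible. Das, Jain and Kumar [APPROX 2020] gave a $260$-approximation for this problem, and a constant of at most $300$ for its rooted version. We improve these factors to $17+\eps$ and $20+\eps$, without exceeding either $k$ or $\lambda$. We also show that both versions are NP-hard to approximate within any factor below $2$, and within any factor below $3/2$ when the graph is a tree. The second bound answers in the negative their question about a PTAS on trees. Our algorithm cuts a single Euler tour of a minimum spanning tree into pieces of equal load. Before the tour is cut, one bipartite matching attaches small dense trees to it, so that every long stretch of the tour carries a large load.
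\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that $k$ vehicles have to deliver one parcel to each client in a network, and that a vehicle has room for $\lambda$ parcels. We want the last vehicle to finish as early as possible. If routes are replaced by trees, which changes lengths by a factor of at most two, we obtain the Capacitated Min-Max Tree Cover problem. Without the bound $\lambda$, it has long been known that cutting a minimum spanning tree into pieces gives a small constant factor~\cite{EGKRS,AHL}. With the bound, there may be no spare room at all: if there are $k\lambda$ clients, every tree has to be filled exactly, including the trees that serve remote and thinly populated regions. The first constant factor for this setting, $260$, is due to Das, Jain and Kumar~\cite{DJK}. In this paper we reduce it to $17+\eps$.

\subsection{Notations and Preliminaries}

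Let $G=(V,E)$ be an undirected graph with lengths $\ell:E\to\mathbb{R}_{\ge0}$. We write $V(H)$ for the vertex set of a subgraph $H$ and $\ell(H)$ for its total length. The shortest path distance is $d(u,v)$, and $d(v,H)=\min_{u\in V(H)}d(v,u)$.

\begin{definition}[$\capMMTC$]
The input consists of $G$, $\ell$ and positive integers $k$ and $\lambda$. A solution consists of at most $k$ subtrees $T_i$ of $G$ and a partition of $V$ into sets $\cov(T_i)\subseteq V(T_i)$ with $|\cov(T_i)|\le\lambda$. Its value, to be minimized, is $\max_i\ell(T_i)$.
\end{definition}

\begin{definition}[$\caprMMTC$]
The input also contains a set $R\subseteq V$ of $k$ roots. A solution is as above, with one tree $T_r$ for each $r\in R$, and $T_r$ must contain $r$.
\end{definition}

Trees may share vertices and edges. We say that $T$ \emph{covers} the vertices of $\cov(T)$. We assume that the instance is feasible and that $\lambda\le|V|$, and we denote the optimal value by $\OPT$. Apart from standard facts on spanning trees and bipartite matchings, our algorithms use one external result.

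\begin{theorem}[Chaudhuri, Godfrey, Rao and Talwar~\cite{CGRT}; see also~\cite{CKP}]
\label{thm:cgrt}
For every fixed $\eps>0$ there is a polynomial time algorithm with the following guarantee. Given a complete graph with non-negative lengths that obey the triangle inequality, nodes $s,t$ and an integer $q$, it finds a tree on at least $q$ nodes whose length is at most $1+\eps$ times that of a shortest $s$--$t$ path through at least $q$ nodes.
\end{theorem}

Note that the output is a tree, while the benchmark is a path.

\subsection{Our Contribution}

\begin{theorem}
\label{thm:main}
For every fixed $\eps>0$, $\capMMTC$ has a polynomial time $(17+\eps)$-approximation algorithm.
\end{theorem}

\begin{theorem}
\label{thm:rooted}
For every fixed $\eps>0$, $\caprMMTC$ has a polynomial time $(20+\eps)$-approximation algorithm.
\end{theorem}

To our knowledge, the best earlier bounds were those of~\cite{DJK}: $260$ for the first problem and a constant of at most $300$ for the second. The only lower bound recorded there is the factor $3/2$ inherited from the uncapacitated problem~\cite{XW}. We improve it as well.

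\begin{theorem}
\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, neither $\capMMTC$ nor $\caprMMTC$ can be approximated in polynomial time
\begin{enumerate}
\item[(a)] within a factor smaller than $2$, or
\item[(b)] within a factor smaller than $3/2$ when $G$ is a tree, even if all roots are co-located.
\end{enumerate}
\end{theorem}

Das, Jain and Kumar ask for a stronger lower bound, for a PTAS for the rooted problem on trees, and for a linear program with constant integrality gap. Part (a) gives the first and part (b) rules out the second. For the third, we show that the configuration LP has gap at most $17$ once its value is rounded up in each connected component (Corollary~\ref{cor:lp}). We do not determine the optimal approximation ratio. Our results place it between $2$ and $17$ for $\capMMTC$.

Theorems~\ref{thm:main}, \ref{thm:rooted} and~\ref{thm:hard} are proved in Sections~\ref{sec:cap}, \ref{sec:rooted} and~\ref{sec:hard} respectively.

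\subsection{Related Work}

For uncapacitated min-max tree cover, factor $4$ was obtained by Even et al.~\cite{EGKRS} and by Arkin et al.~\cite{AHL}, and Khani and Salavatipour~\cite{KS} reached factor $3$ in the unrooted case. Xu and Wen~\cite{XW} proved hardness below $3/2$. Yu and Liu~\cite{YL} give further upper and lower bounds for tree, path and cycle covers, and Kaul et al.~\cite{KLMR} approximate all symmetric monotone norms of the tree lengths at once. On a tree with a single depot, the uncapacitated problem has a PTAS, due to Becker and Paul~\cite{BP}.

With capacities, the result preceding~\cite{DJK} is the factor $2k-1$ of Guttmann-Beck and Hassin~\cite{GH} for the case $|V|=k\lambda$. Small constants are known for capacitated problems of a different kind, in which vehicles may reload at a depot~\cite{HR}, or additional trees may be opened at a cost~\cite{RW}. Those problems do not impose hard bounds on both the number of trees and their loads.

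Several of our ingredients come from earlier work. From~\cite{DJK} we take the greedy extraction of cheap trees holding a constant fraction of $\lambda$ vertices, the matching of sparse parts to these trees, and the use of dummy vertices paid for by a Hall set. Cutting a tour into consecutive pieces goes back to~\cite{FHK,HR}. Charging each spanning tree edge to its lower endpoint is Bird's cost allocation~\cite{Bird}, and Lemma~\ref{lem:bird} is a truncated form of its core property. The grouping step in Section~\ref{sec:rooted} follows Shmoys and Tardos~\cite{ST}. Treating an LP one component at a time is familiar from capacitated $k$-center~\cite{CHK}. Our reductions are close in spirit to the hardness proofs for packing splittable items with a bounded number of parts per bin~\cite{CGMV,ES}.

\subsection{High Level Ideas and Techniques}

Scale the lengths so that $\OPT=1$, and delete the edges longer than $1$. In one component, list the vertices along an Euler tour of a minimum spanning tree, and cut the list after every $\lambda$ vertices. No capacity is wasted, but a piece can be very long where the tour is sparse. The algorithm of~\cite{DJK} avoids this by building dense trees in several rounds, ordering them along a Hamiltonian path in the cube of an auxiliary graph, and merging neighbors twice. The losses of these steps multiply. We keep the tour and move load onto its sparse stretches, so that our losses add up instead. Three observations make this work.

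First, the spanning tree is a \emph{local} lower bound. If each edge is charged to its lower endpoint, then any tree of length at most $1$ is charged at most $2$, and so it is responsible for at most $4$ units of the tour.

Second, we greedily remove cheap trees of load $\lambda/3$, called \emph{cores}. A fully loaded optimal tree loses at least two thirds of its load to cores. It can therefore supply one core for every $2$ units of tour for which it is responsible. By Hall's theorem, we can attach a distinct core to each stretch of length $2$. The exceptions receive dummy load, which fits into the capacity that the optimum leaves unused. A piece of load $\lambda$ now spans at most $8$ units of the tour and meets at most four cores.

Third, a core and the path that attaches it are never both expensive. If the supplying optimal tree has diameter $D$, then the path costs at most $D$, while Theorem~\ref{thm:cgrt} bounds the core by about $2-D$. The two together cost about $2$. The first and the last core of a piece may cost an extra $1/2$ each, because they can be attached in the middle of an edge. The total is $8+4\cdot2+2\cdot\frac12=17$.

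\section{Capacitated Min-Max Tree Cover}
\label{sec:cap}

Fix $\eps>0$ and put $\eta=1+\eps$. We first consider a connected graph $G$ on $n$ vertices in which every edge has length at most $1$. A \emph{configuration} is a pair $(T,S)$, where $T$ is a subtree of $G$ with $\ell(T)\le1$, and $S\subseteq V(T)$ has at most $\lambda$ elements. Let $\nu(G)$ be the value of the configuration LP
\[
\min\Big\{\sum_{(T,S)}y_{T,S}\ :\ \sum_{(T,S):\,v\in S}y_{T,S}=1\ \text{ for all }v\in V,\quad y\ge0\Big\}.
\]
If $G$ has a solution of value at most $1$ with $k'$ trees, then $\lceil\nu(G)\rceil\le k'$. The LP is used only in the analysis.

\begin{theorem}
\label{thm:component}
Let $G$ be connected, with all edge lengths at most $1$. In polynomial time one can find at most $\lceil\nu(G)\rceil$ subtrees of $G$, each of length at most $17+9\eps$, and assign every vertex to a tree containing it so that no tree covers more than $\lambda$ vertices.
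\end{theorem}

We begin by deriving the main theorem from this statement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a guess $\tau>0$, let $G_\tau$ be obtained by deleting the edges longer than $\tau$ and dividing all lengths by $\tau$. Apply Theorem~\ref{thm:component} to each component of $G_\tau$, and call the guess successful if at most $k$ trees are produced in total. Every $\tau\ge\OPT$ is successful, since each optimal tree is then a configuration in one of the components.

Let $\tau_0$ be half the smallest positive edge length, or $1$ if there is no such length. Try $\tau_0,\eta\tau_0,\eta^2\tau_0,\dots$ and return the first success. Since $\OPT\le\ell(G)$, polynomially many guesses suffice. If $\OPT=0$, the first guess succeeds and uses only edges of length zero. Otherwise $\OPT>\tau_0$, so we stop at some $\tau\le\eta\cdot\OPT$, with value at most $(17+9\eps)(1+\eps)\OPT$. Rescaling $\eps$ finishes the proof.
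\end{proof}

\begin{corollary}
\label{cor:lp}
If $\sum_K\lceil\nu(K)\rceil\le k$, where $K$ ranges over the components of $G_\tau$, then $\OPT\le17\tau$. Conversely, this sum is at most $k$ whenever $\OPT\le\tau$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:component} gives $\OPT\le(17+9\eps)\tau$ for every $\eps>0$. The converse was noted above.
\end{proof}

The rest of this section proves Theorem~\ref{thm:component}. Algorithm $\calA$ builds the cores, Algorithm $\calB$ places them on a tour, and Algorithm $\calC$ cuts the tour. To avoid divisibility issues, we put three \emph{tokens} on every vertex and let a tree hold $3\lambda$ tokens. The set of tokens on $S\subseteq V$ is denoted by $\tok(S)$. The distance between two tokens is the distance between their vertices.

\subsection{Algorithm $\calA$: Constructing cores}

Initially all tokens are \emph{loose}. Repeat the following step as long as at least $\lambda$ tokens are loose.

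Apply Theorem~\ref{thm:cgrt} with $q=\lambda$ to the loose tokens, for all pairs of endpoints, and keep the shortest tree found. (If $\lambda=1$, take a single token.) Replace its edges by shortest paths and take a spanning tree $C$ of their union. Then $C$ is a subtree of $G$ whose vertices carry at least $\lambda$ loose tokens, and
\begin{equation}
\label{eq:greedy}
\ell(C)\le\eta\cdot(\text{length of a shortest path through $\lambda$ loose tokens}).
\end{equation}
If $\ell(C)>2\eta$, stop. Otherwise declare $C$ a \emph{core} and give it exactly $\lambda$ of the loose tokens on its vertices. These tokens cease to be loose.

From now on, ``loose'' refers to the end of the algorithm. For a vertex $v$ and a core $C$, define
\[
p(v,C)=\ell(C)+d(v,C).
\]

\begin{lemma}
\label{lem:cores}
Let $(T,S)$ be a configuration and let $v\in V(T)$.
\begin{enumerate}
\item All but at most $\lambda$ tokens of $\tok(S)$ belong to cores $C$ with $p(v,C)\le2\eta$.
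\item All but at most $2\lambda$ tokens of $\tok(S)$ belong to cores $C$ with $p(v,C)\le\frac32\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\le1$ be the length of a longest path in $T$. Traversing this path once and every other edge twice gives a walk of length at most $2-D$ through all of $V(T)$. Hence any $\lambda$ tokens of $\tok(S)$ lie on a path of length at most $2-D$. Given $2\lambda$ tokens of $\tok(S)$, order them along the walk. Then either the first $\lambda$ or the last $\lambda$ of them lie on a path of length at most $1-D/2$.

It follows from~\eqref{eq:greedy} that fewer than $\lambda$ tokens of $\tok(S)$ are loose, as otherwise the algorithm would not have stopped. Number the tokens of $S$ as $z_1,z_2,\dots$, with the loose ones first and the others in reverse order of the creation of their cores. For $i>\lambda$, the token $z_i$ belongs to a core $C$, and all of $z_1,\dots,z_i$ were available when $C$ was created. So $\ell(C)\le\eta(2-D)$, and $\ell(C)\le\eta(1-D/2)$ if $i>2\lambda$. Also $d(v,C)\le D$, because the vertex of $z_i$ lies in both $T$ and $C$. Finally,
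\[
\eta(2-D)+D\le2\eta\qquad\text{and}\qquad\eta(1-D/2)+D\le\eta(1+D/2)\le\tfrac32\eta.\qedhere
\]
\end{proof}

\subsection{Algorithm $\calB$: Placing the cores on a tour}

Let $F$ be a minimum spanning tree of $G$, rooted at an arbitrary vertex. For every other vertex $v$, let $e_v$ be the edge from $v$ to its parent and put $b(v)=\ell(e_v)$. At the root, put $b(v)=0$.

Walk around $F$ at unit speed, traversing each edge twice. This \emph{tour} occupies the time interval $[0,\Lambda]$, where $\Lambda=2\ell(F)<2n$. A point $x\in[0,\Lambda]$ is \emph{regular} if the tour is not at a vertex at time $x$. All but finitely many points are regular. A regular point $x$ lies inside a traversal of some edge $e_v$, and we call $v$ its \emph{owner}. The tour is at $v$ either at the start or at the end of this traversal. That time is the \emph{anchor} $a(x)$. For a point that is not regular, put $a(x)=x$. The function $a$ is non-decreasing.

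The \emph{offset} of $x$ is $|x-a(x)|$, which is at most $1$. A regular point is \emph{far} if its offset exceeds $1/2$, and \emph{near} otherwise.

\begin{lemma}
\label{lem:bird}
Let $T$ be a subtree of $G$ with $\ell(T)\le1$. The points owned by vertices of $T$ have total length at most $4$. The far points among them have total length at most $2$.
\end{lemma}

\begin{proof}
For $t\ge0$, let $m(t)$ be the number of vertices $v\in V(T)$ with $b(v)>t$. Since $F$ is a minimum spanning tree, deleting the edges longer than $t$ leaves the same components in $F$ as in $G$. Each component is thus a subtree of $F$, and only its top vertex can have $b(v)>t$. So $m(t)$ is at most the number of components that $T$ meets, which gives
\[
m(t)\le1+|\{e\in E(T):\ell(e)>t\}|.
\]
A vertex $v$ owns points of total length $2b(v)$, of which $2\max\{b(v)-\frac12,0\}$ are far. As $b\le1$, the first quantity in the lemma equals $2\int_0^1m(t)\,dt\le2(1+\ell(T))\le4$. The second equals $2\int_{1/2}^1m(t)\,dt$. This is at most $2$, since $T$ has at most one edge longer than $1/2$.
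\end{proof}

\begin{definition}
Let $x$ be a regular point with owner $v$. A core $C$ is \emph{admissible} for $x$ if $x$ is near and $p(v,C)\le2\eta$, or if $x$ is far and $p(v,C)\le\frac32\eta$.
\end{definition}

In both cases,
\begin{equation}
\label{eq:adm}
p(v,C)\le2\eta\qquad\text{and}\qquad p(v,C)+|x-a(x)|\le\tfrac52\eta.
\end{equation}
Admissibility depends only on the owner of $x$ and on whether $x$ is far. So we can decide in polynomial time whether a core is admissible for some point of a given interval.

The next lemma drives both of our algorithms. It says that a configuration pays for its share of any part of the tour, with admissible cores or with unused capacity.

\begin{lemma}
\label{lem:supply}
Let $U\subseteq[0,\Lambda]$ be a finite union of intervals. Let $Z$ be the set of tokens of the cores that are admissible for some regular point of $U$. For a configuration $(T,S)$, let $\mu(S)$ be the total length of the points of $U$ owned by vertices of $S$. Then
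\[
\frac\lambda2\,\mu(S)\ \le\ |Z\cap\tok(S)|+3\lambda-|\tok(S)|.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bird}, $\mu(S)\le4$. If $\mu(S)=0$, the claim holds because $|\tok(S)|\le3\lambda$.

If $0<\mu(S)\le2$, some regular point of $U$ has its owner $v$ in $S$. Every core with $p(v,C)\le\frac32\eta$ is admissible for this point. By Lemma~\ref{lem:cores}(2), $|Z\cap\tok(S)|\ge|\tok(S)|-2\lambda$, so the right-hand side is at least $\lambda$.

If $\mu(S)>2$, then by Lemma~\ref{lem:bird} some near point of $U$ has its owner in $S$. By Lemma~\ref{lem:cores}(1), $|Z\cap\tok(S)|\ge|\tok(S)|-\lambda$, so the right-hand side is at least $2\lambda$.
\end{proof}

\paragraph{Placements.}
We will add \emph{dummy} tokens, and we call the original tokens \emph{real}. A \emph{placement} gives a position in $[0,\Lambda]$ to each loose token, each core and each dummy token. We refer to these objects as \emph{items}. Every item also has a \emph{base} vertex and a \emph{price}, according to the following rules.
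\begin{itemize}
\item A loose token is placed at a time when the tour is at its vertex. That vertex is its base, and its price is $0$.
\item A dummy token is placed at a regular point. Its base is the owner of the point, and its price is $0$.
\item A core $C$ is either \emph{attached} or \emph{free}. An attached core is placed at a regular point for which it is admissible. Its base is the owner $v$ of the point, and its price is $p(v,C)$. A free core is placed at a time when the tour is at some vertex of $C$. That vertex is its base, and its price is $\ell(C)$.
\end{itemize}
The tokens of a core share its position. By~\eqref{eq:adm} and the bound $\ell(C)\le2\eta$, an item at position $x$ has the following properties.
\begin{enumerate}
\item[(P1)] The tour visits its base at time $a(x)$. Some connected subgraph of $G$, of length at most its price, contains its base and the vertices of its real tokens.
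\item[(P2)] Its price is at most $2\eta$, and its price plus $|x-a(x)|$ is at most $\frac52\eta$.
\end{enumerate}

\paragraph{The matching.}
The \emph{slots} are the intervals $(2j-2,2j)$ for $j=1,\dots,\lfloor\Lambda/2\rfloor$. Join a slot to a core if the core is admissible for some regular point of the slot. Algorithm $\calB$ computes a maximum matching in this bipartite graph. It attaches each matched core at such a point of its slot, and puts $\lambda$ dummy tokens at a regular point of each unmatched slot. The remaining cores are free, and they and the loose tokens are placed according to the rules above.

\begin{lemma}
\label{lem:count}
The placement of Algorithm $\calB$ has at least $\lambda$ tokens in every slot, and at most $3\lambda\,\nu(G)$ tokens in total.
\end{lemma}

\begin{proof}
The first claim holds by construction. For the second, let $X$ be a set of slots and $N(X)$ the set of cores joined to $X$. Apply Lemma~\ref{lem:supply} to the union $U$ of the slots in $X$, so that $|Z|=\lambda|N(X)|$. Multiply the inequality for $(T,S)$ by $y_{T,S}$, where $y$ is an optimal LP solution, and sum over all configurations. Every vertex is covered to extent exactly $1$, and $U$ has length $2|X|$. Hence
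\[
\lambda|X|\le\lambda|N(X)|+3\lambda\,\nu(G)-3n.
\]
By the deficiency form of Hall's theorem, the number of unmatched slots is $\max_X(|X|-|N(X)|)$. So there are at most $3\lambda\,\nu(G)-3n$ dummy tokens, in addition to the $3n$ real ones.
\end{proof}

\subsection{Algorithm $\calC$: Cutting the tour into feasible trees}

Algorithm $\calC$ accepts any placement. It sorts the items by position, breaking ties arbitrarily, and lists their tokens in this order, keeping the tokens of each core together. It then cuts the list into \emph{windows} of $3\lambda$ consecutive tokens. Only the last window may be smaller.

If the first and last tokens of a window have positions $x'$ and $x''$, we call $x''-x'$ its \emph{span}. Every token positioned in the open interval $(x',x'')$ belongs to the window, and so does the first token. Therefore
\begin{equation}
\label{eq:inside}
\text{fewer than $3\lambda$ tokens have their position in }(x',x'').
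\end{equation}

\begin{lemma}
\label{lem:window}
For a window of span $\sigma$, one can compute a subtree of $G$ of length at most $\sigma+9\eta$ that contains the vertices of its real tokens and the bases of its dummy tokens.
\end{lemma}

\begin{proof}
Take the part of the tour formed by all vertex visits at times in $[a(x'),a(x'')]$. Since $a$ is non-decreasing, it contains the base of every item that has a token in the window. Add the subgraphs given by (P1) for these items. The union is connected and contains all the required vertices, so it suffices to bound its length.

The part of the tour has length at most $\sigma+|x'-a(x')|+|x''-a(x'')|$. By (P2), the two offsets and the prices of the first and last items add up to at most $5\eta$. Any other item that meets the window lies entirely within it and contains neither its first nor its last token. At most two of these items are cores, since a core has $\lambda$ tokens. Each of those has price at most $2\eta$, and the remaining items have price $0$. The total is at most $\sigma+5\eta+4\eta$.
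\end{proof}

\begin{lemma}
\label{lem:assign}
One can assign each vertex to a window that contains one of its tokens, so that every window receives at most $\lambda$ vertices.
\end{lemma}

\begin{proof}
A set $A$ of vertices has $3|A|$ tokens, and these meet at least $|A|/\lambda$ windows. This is Hall's condition for windows of capacity $\lambda$, so a bipartite matching computation finds the assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:component}]
Run Algorithms $\calA$, $\calB$ and $\calC$. Output the trees of Lemma~\ref{lem:window} with the assignment of Lemma~\ref{lem:assign}. By Lemma~\ref{lem:count}, there are at most $\lceil\nu(G)\rceil$ windows.

An open subinterval of $[0,\Lambda]$ of length greater than $8$ contains three whole slots, and hence at least $3\lambda$ tokens. By~\eqref{eq:inside}, every window has span at most $8$. So every tree has length at most $8+9\eta=17+9\eps$. There are at most $3n$ cores and fewer than $n$ slots, so all steps take polynomial time.
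\end{proof}

\section{Extension to Capacitated Rooted Tree Cover}
\label{sec:rooted}

In the rooted problem each window needs its own root nearby. It is then no longer enough to bound the total number of dummy tokens: each of them must be charged to unused capacity at a nearby root. We therefore run the matching on a finer subdivision of the tour.

\begin{theorem}
\label{thm:rootedcomp}
Let $G$ be connected, with all edge lengths at most $1$ and with root set $R$. If the rooted instance has a solution of value at most $1$, then a solution of value at most $20+9\eps$ can be found in polynomial time.
\end{theorem}

Theorem~\ref{thm:rooted} follows by the same search over $\tau$ as in the proof of Theorem~\ref{thm:main}. Each component of $G_\tau$ is solved with the roots that it contains. A guess is successful if the assignment in Step~1 below exists in every component, and this is the case for all $\tau\ge\OPT$.

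\begin{proof}
Run Algorithm $\calA$ and construct the tour as before. Let $(T_r,S_r)$, $r\in R$, be a solution of value at most $1$, where $S_r=\cov(T_r)$.

\medskip\noindent\emph{Step 1: Assigning cells and tokens.}
The \emph{cells} are the intervals $\big(2(j-1)/\lambda,\,2j/\lambda\big)$ for $j=1,\dots,\lfloor\lambda\Lambda/2\rfloor$. Form a bipartite graph with the cells and all real tokens on the left. On the right are the cores, with capacity $\lambda$ each, and the roots, with capacity $3\lambda$ each. The edges are as follows.
\begin{itemize}
\item A real token is joined to each root within distance $1$ of its vertex.
\item A cell is joined to each core that is admissible for one of its regular points.
\item A cell is joined to each root within distance $1$ of the owner of one of its regular points.
\end{itemize}
We claim that every left node can be assigned to a neighbor without exceeding the capacities. To verify Hall's condition, take a set $X$ of cells and a set $Y$ of real tokens. Let $N_1$ be the set of cores and $N_2$ the set of roots joined to $X\cup Y$. Apply Lemma~\ref{lem:supply} to the union of the cells in $X$, so that $|Z|=\lambda|N_1|$. For every root $r$ it gives
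\[
\frac\lambda2\,\mu(S_r)+|Y\cap\tok(S_r)|\ \le\ |Z\cap\tok(S_r)|+3\lambda.
\]
All vertices of $S_r$ are within distance $1$ of $r$, so the left-hand side is zero unless $r\in N_2$. Summing over $r\in N_2$ yields $|X|+|Y|\le\lambda|N_1|+3\lambda|N_2|$. This proves the claim, and we compute such an assignment.

\medskip\noindent\emph{Step 2: The placement.}
In each cell assigned to a root $r$, put one dummy token at a regular point whose owner is within distance $1$ of $r$. Assign this dummy token to $r$. Now every token, real or dummy, is assigned to a root, and no root has more than $3\lambda$ tokens.

Call the other cells \emph{core cells}. Going from left to right, split them into \emph{groups} of $\lambda$, ignoring fewer than $\lambda$ core cells at the end. A core has at most $\lambda$ cells assigned to it, so the cells of any $q$ groups are assigned to at least $q$ different cores. By Hall's theorem, we can choose a distinct core for each group, to which some cell of that group is assigned. Attach the core at a point of that cell for which it is admissible. The remaining cores are free, and they and the loose tokens are placed as before. Run Algorithm $\calC$ on this placement.

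\medskip\noindent\emph{Step 3: Every span is at most $10$.}
Suppose that a window has $x''-x'>10$. Then $(x',x'')$ contains $5\lambda-1$ consecutive cells. Let $\delta$ of them be assigned to roots, and let $g$ be the number of groups that lie entirely among them. The core cells among them that are outside these $g$ groups number at most $\lambda-1$ at each end. Hence
\[
\delta+g\lambda\ \ge\ 5\lambda-1-2(\lambda-1)\ >\ 3\lambda.
\]
But at least $\delta+g\lambda$ tokens are positioned in $(x',x'')$, contradicting~\eqref{eq:inside}. By Lemma~\ref{lem:window}, each window thus has a tree of length at most $10+9\eta$.

\medskip\noindent\emph{Step 4: Matching windows to roots.}
Join each window to the roots to which its tokens are assigned. By Lemma~\ref{lem:window}, each such root is within distance $1$ of the tree of the window. Only the last window can have fewer than $3\lambda$ tokens, so any $q\ge1$ windows contain more than $3\lambda(q-1)$ tokens. They are therefore joined to at least $q$ roots. By Hall's theorem, the windows can be matched to distinct roots.

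Connect each tree to its root by a shortest path, and give every unmatched root a one-vertex tree. Assign the vertices by Lemma~\ref{lem:assign}. Every tree has length at most $11+9\eta=20+9\eps$.
\end{proof}

One may additionally require that each root be covered by its own tree. For $\lambda\ge2$, the same proof applies if we put no tokens on the roots and replace $\lambda$ by $\lambda-1$. The case $\lambda=1$ is trivial.

\section{Hardness of Approximation}
\label{sec:hard}

We reduce from \textsc{3-Partition}. The input consists of positive integers $a_1,\dots,a_{3m}$ and $B$, with $\sum_ia_i=mB$ and $B/4<a_i<B/2$. The question is whether the indices can be split into $m$ sets $I$, each with $a(I):=\sum_{i\in I}a_i=B$. The problem is NP-complete even when the numbers are written in unary~\cite{GJ}.

A \emph{cluster} is a star with edges of length zero, and its center is its \emph{hub}. Both constructions have $k=3m$ and exactly $k\lambda$ vertices, so every feasible solution has $k$ trees that cover exactly $\lambda$ vertices each. In both, a yes-instance gives a rooted solution, and the converse direction does not use the roots. Hence each construction works for both problems.

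\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $\lambda=B$. Create clusters $P_1,\dots,P_{3m}$ with $|P_i|=\lambda-a_i$, and clusters $Q_1,\dots,Q_m$ with $|Q_j|=B$. Join the hub of each $P_i$ to the hub of each $Q_j$ by an edge of length $1$. The roots are the hubs of the $P_i$.

Given a partition $I_1,\dots,I_m$, let tree $i\in I_j$ cover $P_i$ and $a_i$ vertices of $Q_j$. This solution has value $1$.

Conversely, in a solution of value less than $2$, each tree has at most one unit edge. It therefore meets at most one $P_i$ and at most one $Q_j$. There are as many trees as clusters $P_i$, so each $P_i$ is met by exactly one tree. This tree covers all of $P_i$ and exactly $a_i$ further vertices, all in one $Q_j$. Grouping the indices $i$ by $j$ gives a partition. So it is NP-hard to distinguish $\OPT\le1$ from $\OPT\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
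Multiply $B$ and all $a_i$ by $k+1$. Put $M=(m+1)B$ and $\lambda=M+1$. Create \emph{outer} clusters $P_1,\dots,P_{3m}$ with $|P_i|=M-a_i$ and $Q_1,\dots,Q_m$ with $|Q_j|=B$. Create one more cluster $O$, whose $k$ vertices are the roots. Join the hub of $O$ to every other hub by an edge of length $1$. The graph is a tree with $kM+k=k\lambda$ vertices.

Given a partition, let tree $i\in I_j$ cover the $i$th root, all of $P_i$, and $a_i$ vertices of $Q_j$. This solution has value $2$.

Conversely, consider a solution of value less than $3$. Each tree meets at most two outer clusters, and it meets at least one because $\lambda>k$. Form a multigraph on the $4m$ outer clusters, in which each tree is an edge between the clusters that it meets, or a loop if it meets only one. There are $3m$ edges, so at least $m$ components of the multigraph are acyclic.

Take such a component. Suppose that it consists of the clusters $P_i$ with $i\in I$ and of $q$ clusters $Q_j$. It has $h=|I|+q-1$ edges. The corresponding trees cover all vertices of these clusters, some number $w$ of vertices of $O$, and nothing else. Thus $h(M+1)=|I|M-a(I)+qB+w$, that is,
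\[
(q-1)M+a(I)-qB=w-h.
\]
The left-hand side is a multiple of $k+1$, and $0\le w,h\le k$. So both sides are zero. Since $|a(I)-qB|\le mB<M$, we get $q=1$ and $a(I)=B$. The acyclic components therefore give $m$ disjoint sets of sum $B$, which form a partition. So it is NP-hard to distinguish $\OPT\le2$ from $\OPT\ge3$.
\end{proof}

\section{Conclusion}

We have shown that the best polynomial time approximation ratio lies between $2$ and $17+\eps$ for $\capMMTC$, and between $2$ and $20+\eps$ for $\caprMMTC$, assuming $\mathrm{P}\neq\mathrm{NP}$. Neither problem has a PTAS on trees under the same assumption.

Closing these gaps remains open. Our analysis pays for the length of an optimal tree twice, once in the tour and once in the cores, and it makes no use of the load carried by loose tokens. A substantially smaller factor would probably have to avoid one of these losses. It would also be interesting to know whether the rooted problem has a constant factor approximation when each root has its own capacity. Our matching argument needs all cores to have the same size, and does not extend to that case.

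\begin{thebibliography}{99}

\bibitem{AHL} E.~M. Arkin, R.~Hassin and A.~Levin. Approximations for minimum and min-max vehicle routing problems. \emph{J. Algorithms} 59:1--18, 2006.

\bibitem{BP} A.~Becker and A.~Paul. A framework for vehicle routing approximation schemes in trees. arXiv:1807.04308, 2018.

\bibitem{Bird} C.~G. Bird. On cost allocation for a spanning tree: a game theoretic approach. \emph{Networks} 6:335--350, 1976.

\bibitem{CGRT} K.~Chaudhuri, B.~Godfrey, S.~Rao and K.~Talwar. Paths, trees, and minimum latency tours. In \emph{FOCS}, pages 36--45, 2003.

\bibitem{CKP} C.~Chekuri, N.~Korula and M.~P\'al. Improved algorithms for orienteering and related problems. \emph{ACM Trans. Algorithms} 8(3), 2012.

\bibitem{CGMV} F.~Chung, R.~Graham, J.~Mao and G.~Varghese. Parallelism versus memory allocation in pipelined router forwarding engines. \emph{Theory Comput. Syst.} 39, 2006.

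\bibitem{CHK} M.~Cygan, M.~Hajiaghayi and S.~Khuller. LP rounding for $k$-centers with non-uniform hard capacities. In \emph{FOCS}, 2012.

\bibitem{DJK} S.~Das, L.~Jain and N.~Kumar. A constant factor approximation for capacitated min-max tree cover. In \emph{APPROX/RANDOM}, LIPIcs 176, pages 55:1--55:13, 2020. arXiv:1907.08304.

\bibitem{ES} L.~Epstein and R.~van Stee. Improved results for a memory allocation problem. \emph{Theory Comput. Syst.} 48, 2011.

\bibitem{EGKRS} G.~Even, N.~Garg, J.~K\"onemann, R.~Ravi and A.~Sinha. Min-max tree covers of graphs. \emph{Oper. Res. Lett.} 32:309--315, 2004.

\bibitem{FHK} G.~N. Frederickson, M.~S. Hecht and C.~E. Kim. Approximation algorithms for some routing problems. \emph{SIAM J. Comput.} 7:178--193, 1978.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GH} N.~Guttmann-Beck and R.~Hassin. Approximation algorithms for min-max tree partition. \emph{J. Algorithms} 24:266--286, 1997.

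\bibitem{HR} M.~Haimovich and A.~H.~G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Math. Oper. Res.} 10:527--542, 1985.

\bibitem{KLMR} M.~Kaul, K.~Luo, M.~Mnich and H.~R\"oglin. Approximate minimum tree cover in all symmetric monotone norms simultaneously. arXiv:2501.05048, 2025.

\bibitem{KS} M.~R. Khani and M.~R. Salavatipour. Improved approximation algorithms for the min-max tree cover and bounded tree cover problems. \emph{Algorithmica} 69:443--460, 2014.

\bibitem{RW} B.~Rockel-Wolff. A fast 3-approximation for the capacitated tree cover problem with edge loads. In \emph{SWAT}, 2024. arXiv:2404.10638.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Program.} 62:461--474, 1993.

\bibitem{XW} Z.~Xu and Q.~Wen. Approximation hardness of min-max tree covers. \emph{Oper. Res. Lett.} 38:169--173, 2010.

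\bibitem{YL} W.~Yu and Z.~Liu. Better approximability results for min-max tree/cycle/path cover problems. \emph{J. Comb. Optim.} 37, 2019.

\end{thebibliography}

\end{document}
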